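\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\tikzset{over/.style={preaction={draw=white,line width=4.5pt}}}
\newcommand{\crossing}[4]{%
 \foreach \lev in {1,...,6}{%
  \ifnum\lev<#2\relax \draw (#1,\lev)--(#1+1,\lev);\fi
  \ifnum\lev>\numexpr#2+1\relax \draw (#1,\lev)--(#1+1,\lev);\fi}
 \ifnum#3>0\relax
  \draw (#1,#2) to[out=0,in=180] (#1+1,#2+1);
  \draw[over] (#1,#2+1) to[out=0,in=180] (#1+1,#2);
 \else
  \draw (#1,#2+1) to[out=0,in=180] (#1+1,#2);
  \draw[over] (#1,#2) to[out=0,in=180] (#1+1,#2+1);
 \fi
 \node at (#1+.5,6.5) {$#4$};}

\title{Reversing the $m(9_{46})$ concordance with three stabilizations}
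\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short construction, by Lagrangian diagram moves, of a Lagrangian
concordance from a stabilized Legendrian $m(9_{46})$ knot to a stabilized unknot.
Guadagni built such a concordance with five stabilizations; ours needs three.
The proof uses one derived move, in which a curl empties a region as it slides
through a crossing, and one diagram with explicit integer areas.
\end{abstract}

\section{Introduction}

Lagrangian concordance \cite{cha10} is a relation between Legendrian knots that
has a preferred direction. The basic example is the max-tb Legendrian $m(9_{46})$:
it admits a concordance from the max-tb unknot $\Upsilon$, but none to $\Upsilon$
\cite{cha15}. Stabilizing removes the obstruction. Dimitroglou Rizell and Golovko
\cite{drg}, using the approximation theorem of \cite{dr}, showed that the
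concordance can be reversed once both ends carry enough stabilizations of both
signs. The reversed concordance cannot be decomposable \cite[Theorem 3.2]{cns}, so
the usual front moves do not produce it.

Guadagni \cite[Theorem 1.2]{gua} found an explicit construction with four positive
stabilizations and one negative, using the Lagrangian diagram moves of Lin
\cite{lin}. We give a shorter proof, which also improves the bound.

\begin{thm}\label{thm:main}
Let $K$ be the oriented max-tb Legendrian $m(9_{46})$ knot of
Section~\ref{sec:example}. For all $i\geq 2$ and $j\geq 1$ there is a Lagrangian
concordance
\[ S_+^iS_-^j(K)\prec S_+^iS_-^j(\Upsilon) \]
built out of Lagrangian diagram moves.
\end{thm}

The case $(i,j)=(4,1)$ is Guadagni's theorem.

\begin{rmk}
The atlas \cite{cn} lists only one max-tb Legendrian $m(9_{46})$, and its max-tb
entries are complete by \cite[Proposition 4.1]{ps}. So $K$ is the knot of
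\cite{cha15} and \cite{gua}. The proof does not use this.
\end{rmk}

The outline comes from \cite{gua}: cut the ribbon of $K$, pull it out of the disk
that it pierces, and cap off one component, using the stabilizations to move area
that is in the way. Two changes make the execution shorter.
\begin{itemize}
\item A single move (Lemma~\ref{lem:drain}) replaces the curl, trickle and ribbon
moves of \cite{gua}. It is a relative of the move $\bar{A_1}$ there. Our curl grows
\emph{while} it straddles a strand, and this lets it remove almost all the area of
a region.
\item We start from a diagram in which the ribbon is already wide where it pierces
the disk, and opens directly into a large region. No twist of the ribbon has to
pass through the disk, and the main step changes just four numbers.
\end{itemize}
We label crossings by actions instead of labelling regions by areas. This makes
exactness automatic and avoids any conversion from fronts. No result of \cite{gua}
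is used. We do not decide whether the two stabilizations $S_+S_-$ already suffice.

\section{Preliminaries}

We work in $(\R^3,\alpha=dz-y\,dx)$. A \textbf{Lagrangian cobordism}
$\Lambda_1\prec\Lambda_2$ between Legendrian knots is an embedded, oriented, exact
Lagrangian surface in $(\R\times\R^3,d(e^t\alpha))$ that is the cylinder over
$\Lambda_1$ for $t\ll0$, the cylinder over $\Lambda_2$ for $t\gg0$, and compact in
between. It is a \textbf{concordance} if it is an annulus. Legendrian isotopic
knots are concordant \cite{cha10}, so we consider knots up to Legendrian isotopy.

\subsection{Diagrams and moves}

At a crossing of a link diagram, turn the over-strand counterclockwise onto the
under-strand. The two quadrants it sweeps out are the \textbf{positive corners};
the other two are the \textbf{negative corners}. We use the area formula of
\cite{che} as a definition.

\begin{defn}
A \textbf{Lagrangian diagram} is an oriented link diagram in the plane with a real
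number at each crossing, its \textbf{action}, such that every bounded region has
positive \textbf{area}. The area of a region is the sum of the actions at its
positive corners minus the sum of the actions at its negative corners.
\end{defn}

Actions may be negative. We write the same letter for a crossing and its action,
and for a region and its area. We need the following moves of \cite{lin}, with the
names they have in \cite{gua}.
\begin{itemize}
\item[$A_1$:] Raise the action of a crossing. This adds the same area to its two
positive corners as it takes from its two negative ones. Several crossings may be
raised together, which amounts to alternating small moves.
\item[$R_2$:] Create or cancel two crossings of equal action by a second
Reidemeister move. Their bigon has area $0$.
\item[$R_3$:] Perform a third Reidemeister move on a triangle of area $0$, keeping
the three actions.
\item[$H_2$:] Take a negative crossing with negative action, raise the action to
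$0$, and replace the crossing by its oriented smoothing. This smoothing keeps the
two positive corners apart.
\item[$H_3$:] Take a figure-eight component that meets no other and whose lobes
are negative corners, raise its action to $0$, and delete it.
\end{itemize}
We call the moves other than $A_1$ \textbf{events}. At an event, the bigon,
triangle or lobes being created or destroyed have area $0$. Every other bounded
region must have positive area.

\subsection{Diagrams and Legendrian curves}

A \textbf{realization} of a diagram is an immersed Legendrian link whose
$xy$-projection is the diagram, up to planar isotopy, with
$z(\text{over})-z(\text{under})$ equal to the action at every crossing.

\begin{lem}\label{lem:realize}
Every Lagrangian diagram has a realization. Realizations of one link diagram with
two sets of actions are joined by a smooth family along which the actions vary
linearly.
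\end{lem}

\begin{proof}
By Moser's theorem we can draw the diagram so that its regions have the prescribed
areas for $\omega=dx\wedge dy$. Give each edge the weight $\int y\,dx$. Replace each
crossing by a short edge from the under-strand to the over-strand, weighted by the
action. By Stokes' theorem, the total weight around each bounded region is $0$.
These boundaries generate the first homology of the graph, so the weights are the
increments of a function $z$. It is unique up to a constant on each connected
piece.

For the second claim, take a compactly supported planar isotopy $\phi_\tau$ that
carries the first projection to the second. The area forms $\phi_\tau^*\omega$ and
$\omega_\tau=(1-\tau)\omega+\tau\phi_1^*\omega$ agree at $\tau=0,1$. Moser's theorem
with parameters gives an isotopy $\psi_\tau$ with the same ends as $\phi_\tau$ and
with $\psi_\tau^*\omega=\omega_\tau$. The areas vary linearly along $\psi_\tau$, and
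we lift as before.
\end{proof}

In particular, a knot diagram whose actions are all positive is the Lagrangian
projection of an embedded Legendrian knot, and the Legendrian isotopy class does
not depend on the choice of positive actions. We call such a diagram
\textbf{Legendrian}. Its writhe is the Thurston--Bennequin number.

A \textbf{curl} is a crossing together with a loop for which it is the only corner,
and a positive one. The curl \textbf{lies in} the region surrounding its loop.
Inserting a curl of small action in a Legendrian diagram is a stabilization, whose
sign depends on the side of the oriented strand on which the curl lies.

\section{From moves to Lagrangian cobordisms}

That diagram moves yield Lagrangian surfaces is known from
\cite{sau,lin,datta,gua}. We only need the following exact version, which has a
short direct proof.

\begin{prop}\label{prop:moves}
Suppose that a sequence of moves leads from a Legendrian diagram of a knot
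$\Lambda_1$ to a Legendrian diagram of a knot $\Lambda_2$. Then there is a
Lagrangian cobordism $\Lambda_1\prec\Lambda_2$ whose slices perform these moves, up
to small changes of the actions and rescaling. The function $t$ has one saddle on
it for each $H_2$, one maximum for each $H_3$, and no other critical point.
\end{prop}

\begin{proof}
Consider a family $(x,y,z)$ of immersed Legendrian links depending on $s>0$, and
put $v=\partial_sz-y\,\partial_sx$. On the surface swept out we have
$dz=v\,ds+y\,dx$. Map this surface to $\R\times\R^3$ by
\[ (\log s,\;x,\;y/s,\;v). \]
Then $e^t\alpha$ pulls back to $s\,dv-y\,dx=d(sv-z)$, so the map is an exact
Lagrangian immersion. Call the family \emph{increasing} if $v$ is larger on the
over-strand at every double point of the $xy$-projection. The map is then an
embedding. At a transverse crossing, $v(\text{over})-v(\text{under})$ is the
$s$-derivative of the action. The family $(x,sy,sz)$ obtained by scaling a fixed
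Legendrian knot is increasing, and it maps to the cylinder over that knot.

For $H_2$ and $H_3$ we use the local models (compare \cite{lin})
\[ s-s_0=\kappa x^2-v^2,\qquad y=-2\kappa xv,\qquad z=-\tfrac23v^3,\qquad\kappa=\pm1. \]
They are parametrized by $(x,v)$ and satisfy $dz=v\,ds+y\,dx$, so they also give
embedded Lagrangians. For $s<s_0$ each has one crossing, of action
$-\frac43(s_0-s)^{3/2}$. The model with $\kappa=1$ performs $H_2$, and the model
with $\kappa=-1$ performs $H_3$.

\emph{Making all actions increase strictly.} At the $j$-th event, draw the singular
curve: it has a self-tangency or a triple point, or agrees near one point with the
slice $s=s_0$ of a model. Choose a function $v_j$ on it that is larger on the higher
strand at each multiple point, except that near the singular point of a model it is
the model's $v$. At this event, add
$\eps_j\bigl(v_j(\text{over})-v_j(\text{under})\bigr)$ to each action, where
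$0<\eps_1\ll\eps_2\ll\dots\ll1$. The event is still allowed, since areas that were
$0$ remain $0$ and the others remain positive. Also double the actions of the final
diagram. Now every action increases strictly from one event to the next, and
likewise before the first event and after the last. (The action removed by $H_2$ or
$H_3$ is not perturbed, but it already increased strictly.)

\emph{Passing an event.} Realize the singular curve as in Lemma~\ref{lem:realize},
keeping the model near its singular point if there is one. In a standard
neighborhood, nearby Legendrians are $1$-jets of functions $f_s$ on the curve, and
$v=\partial_sf_s$. Choose $f_s$ with $f_{s_0}=0$ and $\partial_sf_s=v_j$ at $s=s_0$,
extending the model if there is one. This family is increasing for $s$ close to
$s_0$. For $R_2$ and $R_3$, we choose the derivatives of $v_j$ at the singular point
so that the strands pass through it in the required direction.

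\emph{Assembling.} Take these families so short that the actions still increase
strictly from the end of each to the start of the next. Join them by the linear
families of Lemma~\ref{lem:realize}, which are therefore increasing. Join in the
same way the first and last diagrams, and attach scaling families at the two ends.
It remains to smooth the junctions. Near one of them, write the curves as $1$-jets
of functions $f_s$, and smooth $f_s$ in $s$ over a short interval. This replaces $v$
by a function close to a convex combination of its two one-sided values, so the
family stays increasing.
\end{proof}

\section{Moving area with a curl}

The move $A_1$ can only raise actions. A curl can be used to lower one.

\begin{lem}\label{lem:drain}
Let $k$ be a curl of action $\eps$ lying in a region $R$, and let $c$ be a crossing
adjacent to $k$ along its strand, at which $R$ has a positive corner. Assume that
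the four regions at $c$ are distinct, and let $R'$ be the one that the curl enters
when it slides through $c$. Suppose that $\eta>\eps$, and that $R$ and $R'$ have
area greater than $\eta+2\eps$.

Then a sequence of moves $A_1,R_2,R_3$ slides the curl through $c$, raises $k$ by
$\eta$, lowers $c$ by $\eta$, and changes no other action.
\end{lem}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.55,thick,rounded corners=3pt,font=\small]
\draw (0,0)--(2,0)--(2,1.6)--(1,1.6)--(1,-1.5)--(4,-1.5);
\draw[over] (.6,0)--(1.4,0);
\draw[over] (3,2.4)--(3,-2.2);
\node at (.65,.4){$k$}; \node at (3.35,-1.9){$c$};
\node at (2.2,-.75){$R$}; \node at (3.7,.5){$R'$};
\begin{scope}[xshift=5.4cm]
\draw (0,0)--(4.1,0)--(4.1,1.6)--(1,1.6)--(1,-1.5)--(4.3,-1.5);
\draw[over] (.6,0)--(1.4,0);
\draw[over] (3,2.4)--(3,-2.2);
\node at (.65,.4){$k$}; \node at (3.35,-1.9){$c$};
\node at (3.4,-.45){$p$}; \node at (3.4,2){$q$};
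\node at (2,-.75){$T$}; \node at (2,.8){$N$}; \node at (3.6,.8){$G$};
\end{scope}
\begin{scope}[xshift=11.2cm]
\draw (-.3,0)--(2.5,0)--(2.5,1.6)--(1.4,1.6)--(1.4,-1.5)--(4,-1.5);
\draw[over] (1,0)--(1.8,0);
\draw[over] (.3,2.4)--(.3,-.8)--(3.2,-.8)--(3.2,-2.2);
\node at (-.05,.4){$p$}; \node at (1.05,.4){$k$};
\node at (1,-1.25){$q$}; \node at (3.55,-1.9){$c$};
\node at (.85,-.4){\scriptsize $N$}; \node at (2.3,-1.17){\scriptsize $T$};
\node at (1.95,.8){$G$};
\end{scope}
\begin{scope}[xshift=16.8cm]
\draw (-.3,0)--(2.5,0)--(2.5,1.6)--(1.4,1.6)--(1.4,-1.5)--(3.3,-1.5);
\draw[over] (1,0)--(1.8,0);
\draw[over] (.3,2.4)--(.3,-2.2);
\node at (-.05,.4){$p$}; \node at (1.05,.4){$k$};
\end{scope}
\end{tikzpicture}
\caption{Sliding a curl through a crossing, by the moves $R_2$, $R_3$, $R_2$.}
\label{fig:drain}
\end{figure}

\begin{proof}
Reflecting the plane and switching all crossings preserves the signs of corners, so
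we may assume that the curl lies as in Figure~\ref{fig:drain}. Push its loop across
the transverse strand by $R_2$, creating crossings $p$ and $q$. This cuts a triangle
$T$ off $R$, and divides the loop into a triangle $N$ and a bigon $G$. Then apply
$R_3$ to $N$, and cancel $q$ with $c$ by $R_2$. The areas are
\begin{align*}
\text{before } R_3:&\quad T=c-k-p,&N&=k+p-q,&G&=q-p,\\
\text{after } R_3:&\quad T=c-q,&N&=k+p-q,&G&=k.
\end{align*}
Keep the action $c$ fixed, and use the following actions at the three events.
\[
\begin{array}{c|ccc|ccc}
 & k & p & q & T & N & G\\ \hline
R_2 & \eps & c-\eta-2\eps & c-\eta-2\eps & \eta+\eps & \eps & 0\\
R_3 & \eta+\eps & c-\eta-2\eps & c-\eps & \eps & 0 & \eta+\eps\\
R_2 & \eta+\eps & c-\eta & c & 0 & \eps & \eta+\eps
\end{array}
\]
No action decreases, so $A_1$ leads from each row to the next. The rest of $R$, and
the region $R'$, are never more than $\eta+2\eps$ below their original areas. No
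other region falls below its original area. At the end $p$ has taken the place of
$c$, with action $c-\eta$.
\end{proof}

\section{The main example}\label{sec:example}

\subsection{The diagram}

Number six horizontal strands from the bottom. Let $\sigma_i$ be the crossing of
strands $i$ and $i+1$ in which the descending strand is on top. Its left and right
corners are positive; for $\sigma_i^{-1}$ they are negative. Let $D$ be the diagram
in Figure~\ref{fig:knot}. It is the word
\[
\underset{a_2}{\sigma_4}\,\underset{a_1}{\sigma_3}\,
\underset{b_1}{\sigma_3}\,\underset{b_2}{\sigma_4}\;\;
\underset{m}{\sigma_3^{-1}}\,\underset{n}{\sigma_3}\;\;
\underset{c_2}{\sigma_2}\,\underset{c_1}{\sigma_3}\,
\underset{d_1}{\sigma_3}\,\underset{d_2}{\sigma_2}\;\;
\underset{e}{\sigma_1}\;\;
\underset{r_1}{\sigma_4}\,\underset{r_2}{\sigma_3}\,
\underset{r_3}{\sigma_5}\,\underset{r_4}{\sigma_4},
\]
closed by arcs joining $(2,3),(1,4),(5,6)$ on the left and $(1,2),(4,5),(3,6)$ on
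the right. Strands $3$ and $4$ bound the ribbon. It leaves the large region $V$,
pierces the disk $X\cup Z\cup Y$, and later ends on that same disk.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=.64,thick,font=\small]
\crossing{0}{4}{1}{a_2}
\crossing{1}{3}{1}{a_1}
\crossing{2}{3}{1}{b_1}
\crossing{3}{4}{1}{b_2}
\crossing{4}{3}{-1}{m}
\crossing{5}{3}{1}{n}
\crossing{6}{2}{1}{c_2}
\crossing{7}{3}{1}{c_1}
\crossing{8}{3}{1}{d_1}
\crossing{9}{2}{1}{d_2}
\crossing{10}{1}{1}{e}
\crossing{11}{4}{1}{r_1}
\crossing{12}{3}{1}{r_2}
\crossing{13}{5}{1}{r_3}
\crossing{14}{4}{1}{r_4}
\draw (0,2) arc (270:90:.5);
\draw (0,1) arc (270:90:1.5);
\draw (0,5) arc (270:90:.5);
\draw (15,1) arc (-90:90:.5);
\draw (15,4) arc (-90:90:.5);
\draw (15,3) arc (-90:90:1.5);
\node at (2,3.5){$X$}; \node at (2,4.5){$Z$}; \node at (6,5.5){$Y$};
\node at (3.5,3.5){$W$}; \node at (5,3.5){$E$};
\node at (6.5,3.5){$F_1$}; \node at (8,2.5){$F_2$};
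\node at (10.5,3.5){$F_3$}; \node at (13,4.5){$F_4$};
\node at (14.5,3.5){$F_5$};
\node at (4,1.5){$V$}; \node at (.3,3.5){$V$};
\node at (3,2.5){$L_1$}; \node at (7.5,4.5){$L_2$};
\end{tikzpicture}
\caption{The diagram $D$. Each crossing is named above its column.}
\label{fig:knot}
\end{figure}

Give the crossings the actions
\begin{gather*}
a_1=1,\quad a_2=50,\quad b_1=49,\quad b_2=1,\quad m=1,\quad n=58,\\
c_1=1000,\quad c_2=1057,\quad d_1=1056,\quad d_2=1000,\quad e=3000,\\
r_1=3055,\quad r_2=3000,\quad r_3=3107,\quad r_4=3053.
\end{gather*}

\begin{lem}\label{lem:knot}
$D$ is a Legendrian diagram of a max-tb $m(9_{46})$ knot $K$.
\end{lem}

\begin{proof}
All actions are positive. Three of the sixteen bounded regions have areas $e$,
$r_4$ and $c_1+d_1$. The others are also positive:
\begin{align*}
X&=a_1+b_1=50, & F_1&=n+c_1-c_2=1,\\
Z&=a_2+b_2-a_1-b_1=1, & F_2&=c_2+d_2-c_1-d_1=1,\\
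Y&=r_3-r_1-a_2-b_2=1, & F_3&=d_1-d_2-r_1+r_2=1,\\
W&=b_1-b_2-m=47, & F_4&=r_1+r_4-r_2-r_3=1,\\
E&=n-m=57, & F_5&=r_2+r_3-2r_4=1,\\
V&=e-c_2-d_2+a_1-a_2=894, & L_1&=c_2-a_1-b_1+m-n=950,\\
&& L_2&=b_2+m-n-c_1-d_1+r_1=943.
\end{align*}
The crossings $a_1,b_1,m,c_1,d_1,r_2,r_3$ are positive and the other eight are
negative, so $tb(K)=-1$.

To find the smooth type, cancel $m$ with $n$ and untwist $e$. The crossings
$r_1,\dots,r_4$ form a kink in the ribbon, which we trade for the full twist
$\sigma_3^{-2}$. Since $\sigma_3$ commutes with $\sigma_4\sigma_3^2\sigma_4$ and
$\sigma_2\sigma_3^2\sigma_2$, we can move one $\sigma_3^{-1}$ to each end of the
word. Sliding the inner closing arcs to position $(3,4)$ turns these two crossings
into $\sigma_2$ on the left and $\sigma_4$ on the right. So $K$ is the ordinary plat
closure of $PQ^2PQ^2P$, where $P=\sigma_2\sigma_4$ and $Q=\sigma_3$. The half twist
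$\Delta=PQPQ$ on strands $2,\dots,5$ commutes with $P$ and $Q$, hence
\[ PQ^2PQ^2P=(PQ)(QPQ)(QP)=\Delta^3\,Q^{-1}\sigma_2^{-3}\sigma_4^{-3}Q^{-1}. \]
The closing arcs $(3,4)$ absorb both factors $Q^{-1}$, and reduce $\Delta^3$ to
three half twists of strands $2$ and $5$. The result is the pretzel knot with twists
$3,-3,-3$, which is $9_{46}$ or its mirror. The maximal $tb$ is $-7$ for $9_{46}$ and
$-1$ for $m(9_{46})$ \cite{cn}, and the lemma follows.
\end{proof}

\subsection{The concordance}

Insert three curls of small action $\eps$ in $D$: one on the upper edge of $X$,
lying in $X$, and two on the upper edge of $Z$, lying in $Z$. These two edges run in
opposite directions, so the first stabilization differs in sign from the other two.
Orient $K$ so that the first is negative. Put any further stabilizations on the
bottom edge of $V$, where they will stay. This gives a Legendrian diagram of
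$S_+^iS_-^j(K)$.

\begin{prop}\label{prop:sequence}
A sequence of moves leads from this diagram to a Legendrian diagram of
$S_+^iS_-^j(\Upsilon)$. It contains one $H_2$, which splits the knot into two
components, one $H_3$, and otherwise only $A_1,R_2,R_3$.
\end{prop}

\begin{proof}
We state actions exactly, and areas up to errors of order $\eps$, which affect no
inequality. Each of $V,L_1,L_2$ loses less than $200$ in total, so these regions
never limit a move. The following table tracks Steps 1--3.
\[
\begin{array}{l|rrrr|rrrr}
 & a_1 & a_2 & b_1 & b_2 & X & Z & Y & W\\ \hline
\text{start} & 1&50&49&1 & 50&1&1&47\\
\text{Step 1: slide a curl} & -44&50&49&1 & 5&46&1&47\\
\text{Step 1: raise } b_1 & -44&50&61&1 & 17&34&1&59\\
\text{Step 2: cut} & -44&50&61&1 & 17&34&1&60\\
\text{Step 3: slide a curl} & -44&20&61&1 & 17&4&31&60\\
\text{Step 3: raise } b_2 & -44&20&61&31 & 17&34&1&30\\
\text{Step 3: slide a curl} & -44&-10&61&31 & 17&4&31&30\\
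\text{Step 3: raise } b_2 & -44&-10&61&61 & 17&34&1&0
\end{array}
\]

\emph{Step 1: widen the ribbon.} The region $X$ has area $50$ and a positive corner
at $a_1$. By Lemma~\ref{lem:drain} with $\eta=45$, slide the curl in $X$ through
$a_1$ into $L_1$. Then raise $b_1$ by $12$. Now $W=59$ exceeds $E=57$.

\emph{Step 2: cut the ribbon.} Raise $m$ to $58$, so that $E=0$ and $W=2$, and cancel
$m$ with $n$. In their place create a pair $\sigma_3\sigma_3^{-1}$, with crossings
$\mu,\nu$ of action $-59$. The regions to its left and right have areas
\[ W=b_1-b_2+\mu=1,\qquad F_1=c_1-c_2-\nu=2. \]
The two sides of the ribbon run in opposite directions, so $\mu$ is a negative
crossing. Apply $H_2$ to it. The ribbon is now cut, and there are two components.
One cut end bounds $W$, of area $60$. The other is a loop of area $59$ to the left
of $\nu$.

\emph{Step 3: pull the first end out of the disk.} The region $Z$ has area $34$ and a
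positive corner at $a_2$. By Lemma~\ref{lem:drain} with $\eta=30$, slide the nearer
curl in $Z$ through $a_2$ into $V$, and then raise $b_2$ by $30$. Repeat with the
last curl. Now $W=0$, and we cancel $b_1$ with $b_2$. This merges $X$ into $Y$ and
leaves the bigon $Z=a_2-a_1$. Raise $a_1$ by $34$, so that $Z=0$ and $Y=52$, and
cancel $a_1$ with $a_2$.

\emph{Step 4: retract the rest of the ribbon.} The disk $Y$ is now the tip of a
finger. We withdraw it by four $R_2$ moves, each time passing the area of the tip
back along the finger.
\begin{itemize}
\item Raise $r_1$ and $r_2$ together by $52$. Then $Y=0$ and $F_5=53$, while $F_3$
and $F_4$ are unchanged. Cancel $r_1$ with $r_3$; this merges $F_5$ into $F_3$.
\item Raise $r_2$ by $1$. Then $F_4=0$ and $F_3=56$. Cancel $r_2$ with $r_4$.
\item Raise $d_2$ by $56$. Then $F_3=0$ and $F_2=57$. Cancel $d_1$ with $d_2$.
\item Raise $c_1$ by $57$. Then $F_2=0$ and $F_1=59$. Cancel $c_1$ with $c_2$.
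\end{itemize}
The only other regions that lose area here are $V$ and the unbounded one.

\emph{Step 5: cap.} The component containing $\nu$ is now a separate figure-eight,
and its two lobes are negative corners of area $59$. Remove it by $H_3$.

What remains is the figure-eight with crossing $e$, carrying the curls that we
inserted, each on its original side of the strand. All actions are positive, so the
diagram is Legendrian. By Lemma~\ref{lem:realize} we may shrink the curls without
changing its Legendrian type, which is therefore $S_+^iS_-^j(\Upsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:moves} to the sequence of
Proposition~\ref{prop:sequence}. In the resulting cobordism
$S_+^iS_-^j(K)\prec S_+^iS_-^j(\Upsilon)$, one saddle splits the knot into two
circles and one disk caps off one of them. The cobordism is therefore an annulus.
\end{proof}

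\end{document}
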